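\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ft}{\mathsf{F}_2}
\newcommand{\Ht}{\mathsf{H}^2}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\II}{\mathfrak{I}}
\newcommand{\FC}{\mathfrak{F}(C_{0,2})}
\newcommand{\FK}{\mathfrak{F}'(C_{1,1})}

\begin{document}

\title[A division algorithm for imaginary characters]
{A division algorithm for isometric actions of the rank two free group
on the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Automorphisms of the rank two free group give rise to a group $\Gamma$ of
polynomial maps of $\R^3$ which preserve
\[ \kappa(x,y,z) := -x^2-y^2+z^2+xyz-2 . \]
Goldman, McShane, Stantchev and Tan proved that $\Gamma$ acts properly on the
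orbits of two Fricke spaces, and that the rest of the level surface
$\kappa^{-1}(k)$ is ergodic when $k\le 2$ and has empty interior when $k>2$.
We give a short, self-contained proof of their theorem. A single division
algorithm treats both $k<2$ and $k>2$. For $k>2$ it shows that the complement
of the Fricke orbit has measure zero, as they conjectured.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let the free group $\Ft=\langle X,Y\rangle$ act isometrically on the hyperbolic
plane $\Ht$, with both generators reversing orientation. After the action is
lifted to $\SL(2,\C)$, the elements $X$, $Y$, $XY$ have traces $ix$, $iy$, $z$
with $x,y,z$ real. The point $(x,y,z)\in\R^3$ is called an
\emph{imaginary character}, and the commutator $[X,Y]$ has trace
\[ \kappa(x,y,z) := -x^2-y^2+z^2+xyz-2 . \]
Changing the basis and the lift produces a group $\Gamma$ of polynomial maps
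preserving $\kappa$. Its generators are the \emph{Vieta involutions} $\II_j$,
the \emph{sign-changes} $\sigma_j$,
\begin{align*}
\II_1(x,y,z)&=(yz-x,\ y,\ z), & \sigma_1(x,y,z)&=(x,-y,-z),\\
\II_2(x,y,z)&=(x,\ xz-y,\ z), & \sigma_2(x,y,z)&=(-x,y,-z),\\
\II_3(x,y,z)&=(x,\ y,\ -xy-z), & \sigma_3(x,y,z)&=(-x,-y,z),
\end{align*}
and the transposition $P(x,y,z)=(y,x,z)$. Our subject is the dynamics of
$\Gamma$ on the level surfaces
\[ S_k:=\kappa^{-1}(k), \]
each of which carries an invariant area (\S\ref{sec:area}).

\subsection{The Fricke spaces and their orbits}

Two subsets of $\R^3$ come from hyperbolic surfaces:
\begin{align*}
\FC &:= \{(x,y,z) \mid z\le -2,\ \ xy+z\ge 2\},\\
\FK &:= \{(x,y,z) \mid z<-2,\ \ xyz>x^2+y^2\}.
\end{align*}
The first is the Fricke space of the two-holed projective plane. The second is
the generalized Fricke space of the one-holed Klein bottle, whose hole may be a
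funnel, a cusp or a cone point. These are the definitions used in the Main
Theorem of Goldman-McShane-Stantchev-Tan~\cite[\S1.3]{GMST}. The geometry is
explained in \cite[\S5]{GMST}; only the inequalities are needed here.

\subsection{Earlier work}

Goldman~\cite{G} determined the dynamics for actions which preserve the
orientation of $\Ht$. Imaginary characters with $k=-2$ appear in Bowditch's
study~\cite{B} of Markoff triples. Goldman-Stantchev~\cite{GS} treated the range
$k<2$ by a trace-reduction algorithm, which Tan-Wong-Zhang~\cite{TWZend} then
applied to end invariants.

The theorem for all $k$ was proved in \cite{GMST}, and we know of no other
proof of it. There a character directs the edges of the tree of superbases,
and the directed tree is analyzed along its alternating geodesics. Properness
is deduced from the theory of the Q-conditions, due to Bowditch~\cite{B} and
Tan-Wong-Zhang~\cite{TWZ}. Infinite descending paths are handled by two separate
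arguments: a search for elliptics near a small trace when $k<2$, and a reduction
to periodic paths when $k>2$.

\subsection{The Main Theorem}

\begin{thm*}
Let $k<2$.
\begin{itemize}
\item The action of $\Gamma$ on $\Gamma\cdot\FC$ is proper.
\item Its action on $S_k\setminus\Gamma\cdot\FC$ is ergodic.
\end{itemize}
Let $k=2$.
\begin{itemize}
\item The action of $\Gamma$ on $S_2$ is ergodic.
\end{itemize}
Let $k>2$.
\begin{itemize}
\item The action of $\Gamma$ on $\Gamma\cdot\FK$ is proper.
\item The set $S_k\setminus\Gamma\cdot\FK$ has area zero. In particular its
interior is empty.
\end{itemize}
\end{thm*}

This is the Main Theorem of \cite{GMST}, together with the assertion of area
zero, which is conjectured there.

Properness is read off from one inequality (\S\ref{sec:proper}). The other
assertions for $k\ne2$ concern the orbits which avoid the Fricke spaces and the
region $|z|<2$. On such an orbit, $\Gamma$ can divide $y$ by $x$ with remainder
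(\S\ref{sec:division}). For $k<2$ each division lowers $y$ by at least
$\sqrt{2-k}$, which cannot go on forever. For $k>2$ division preserves area but
expands an integrable weight, which is possible only on a nullset. No result of
\cite{GMST}, and nothing from the theory of the Q-conditions, is assumed.

Several ideas are borrowed. Sinks and Lemma~\ref{lem:fork} come from
Bowditch's Fork Lemma \cite{B,TWZ}. Division is an accelerated form of trace
reduction \cite{B,G,GS}, and the invariance of area under descent is already
used in \cite[\S8.4]{GMST} to prove density. Our weight is a perturbation of
Schweiger's invariant density for continued fractions with even partial
quotients \cite{S,KL}. The argument in \S\ref{sec:elliptic} is a local version
of that of Goldman~\cite{G} and Goldman-Stantchev~\cite{GS}, and \S\ref{sec:two}
follows \cite[\S10]{GMST}. The main new steps are Proposition~\ref{prop:division}
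and its two applications, Propositions~\ref{prop:null} and~\ref{prop:empty}.

\section*{Notation and terminology}

The coordinates of a point $p\in\R^3$ are $x,y,z$, and
\[ z':=-xy-z,\qquad Q:=x^2-xyz+y^2,\qquad h:=|x|+|y|+|z| . \]
Thus $z'$ is the third coordinate of $\II_3p$, and $\FC=\{z,z'\le-2\}$.

Subsets of $\R^3$ have the subspace topology. The action on an invariant
subset is \emph{proper} if, for each compact $C$ in that subset, only finitely
many $\gamma\in\Gamma$ satisfy $\gamma C\cap C\neq\emptyset$. It is
\emph{ergodic} if each invariant Borel subset is null or conull.

\section{The group and its invariants}

\subsection{Reduced words}

Let $H$ be the finite group generated by $P$ and the sign-changes. It preserves
$h$. The sign-changes commute with the $\II_j$, while conjugation by $P$
exchanges $\II_1,\II_2$ and fixes $\II_3$. Hence each element of $\Gamma$ can be
written $\phi w$, where $\phi\in H$ and $w=\II_{j_n}\cdots\II_{j_1}$ is
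\emph{reduced}, that is, $j_i\ne j_{i+1}$. A point $p_0$ and a reduced word
determine a \emph{path} $p_0,\dots,p_n$, where $p_i=\II_{j_i}p_{i-1}$.

\subsection{The commutator trace}

The equation of $S_k$ can be written in either of the forms
\begin{align}
z^2 &= k+2+Q, \label{eq:Q}\\
zz' &= -(x^2+y^2+k+2). \label{eq:roots}
\end{align}
For fixed $x,y$ it is a quadratic equation with roots $z,z'$. Note that
$Q\ge0$ whenever $|z|\le2$.

\begin{lem}\label{lem:levels}
We have $\kappa<2$ on $\{|z|<2\}$, $\kappa>2$ on $\FK$, and $\kappa\le-14$ on
$\FC$.
\end{lem}

\begin{proof}
The first two claims follow from \eqref{eq:Q}, since $Q\ge0$ in the first case
and $Q<0$ in the second. On $\FC$ we have $zz'\ge4$ and
$x^2+y^2\ge 2xy=-2(z+z')\ge8$, so the third follows from \eqref{eq:roots}.
\end{proof}

\subsection{The invariant area}\label{sec:area}

The partial derivatives of $\kappa$ are
\[ \kappa_x=yz-2x,\qquad \kappa_y=xz-2y,\qquad \kappa_z=2z+xy . \]
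If they all vanish, then $z=-xy/2$ and $x(y^2+4)=y(x^2+4)=0$, so $p=0$. Away
from the origin, $S_k$ is therefore a smooth surface with the smooth positive
measure
\[ dA=\frac{dx\,dy}{|\kappa_z|}=\frac{dy\,dz}{|\kappa_x|}
     =\frac{dz\,dx}{|\kappa_y|}, \]
the quotient of volume by $d\kappa$. Each generator of $\Gamma$ preserves
$\kappa$ and has Jacobian $\pm1$, so $dA$ is $\Gamma$-invariant. The set
$S_k\cap\{xy=0\}$ is a union of two conics, so its $\Gamma$-orbit is null.

\section{Sinks and properness}\label{sec:proper}

\subsection{Growth along paths}

Call $p$ \emph{admissible} if $|z|\ge2$, $xy\ne0$ and $\kappa(p)\ne2$.

\begin{lem}\label{lem:fork}
At an admissible point, at least two of the $\II_j$ strictly increase $h$.
These include $\II_1,\II_2$ if $xyz<0$, and $\II_3$ if $xyz>0$.
\end{lem}

\begin{proof}
If $xyz<0$, then $|yz-x|=|yz|+|x|$ and $|xz-y|=|xz|+|y|$. If $xyz>0$, use $H$
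to arrange $0<x\le y$ and $z\ge2$. Then $|z'|=xy+z>z$ and $yz-x\ge x$. Equality
would force $p=(x,x,2)$, where $\kappa=2$.
\end{proof}

\begin{lem}\label{lem:growth}
Let $p_0,\dots,p_n$ be a path with $p_0$ admissible and $h(p_0)\le h(p_1)$.
Then every $p_i$ is admissible, and $h(p_1)<\dots<h(p_n)$.
\end{lem}

\begin{proof}
The first step changes at most one coordinate and does not decrease its
absolute value, so $p_1$ is admissible. The involution leading from $p_1$ back
to $p_0$ does not increase $h$. By Lemma~\ref{lem:fork} the other two do, so
$h(p_1)<h(p_2)$. Continue by induction.
\end{proof}

\subsection{Properness}

A \emph{sink} is an admissible point at which no $\II_j$ decreases $h$. Let
$O\subset\R^3$ be the union of the $\Gamma$-orbits of all sinks.

\begin{prop}\label{prop:proper}
The action of $\Gamma$ on $O$ is proper.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:growth}, every point of $O$ is admissible, and every sink
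belongs to
\[ U:=\{p\in O\mid h(\II_jp)<h(\II_i\II_jp)\text{ whenever }i\ne j\}. \]
This set is $H$-invariant and open in $O$. Suppose that a path
$p_0,\dots,p_n$ with $n\ge3$ has both ends in $U$. Since $p_0\in U$,
Lemma~\ref{lem:growth} applied from $p_1$ gives $h(p_1)<\dots<h(p_n)$. Since
$p_n\in U$, we have $h(p_{n-1})<h(p_{n-2})$, a contradiction.

Thus $\phi wU$ meets $U$ only if $w$ has length at most two, which leaves
finitely many elements of $\Gamma$. Finitely many translates of $U$ cover any
compact subset of $O$, and properness follows.
\end{proof}

Both properness assertions of the Main Theorem now follow from:

\begin{prop}
The sets $\FC$ and $\FK$ lie in $O$.
\end{prop}

\begin{proof}
On both sets $\kappa\ne2$, by Lemma~\ref{lem:levels}.

Let $p\in\FC$. Then $xy=-z-z'>0$, so $p$ and $\II_3p$ are both admissible, with
negative product of coordinates. By Lemma~\ref{lem:fork}, whichever of them
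minimizes $h$ is a sink.

Let $p\in\FK$, so that $z<-2$ and $Q<0$. The involutions $\II_1,\II_2$ fix $z$
and act linearly on $(x,y)$, preserving the quadratic form $Q$. Their product
has determinant $1$ and trace $z^2-2>2$. It is therefore hyperbolic, and $Q$
vanishes on its eigenlines. So its $n$th power sends both $p$ and $\II_1p$ to
infinity as $|n|\to\infty$, and $h$ attains a minimum on
$\langle\II_1,\II_2\rangle\, p$. At a minimum we still have $Q<0$, and hence
$xyz>0$. This point is admissible and $\II_3$ increases $h$ there, so it is a
sink.
\end{proof}

\section{The division algorithm}\label{sec:division}

In this section $k\ne2$. Put $c:=2$ if $k<2$, and $c:=\sqrt{k+2}$ if $k>2$.

\subsection{The residual set}

Let $\Lambda$ be the set of points of $S_k$ whose $\Gamma$-orbit misses
\begin{equation}\label{eq:four}
\FC\ \cup\ \FK\ \cup\ \{|z|<2\}\ \cup\ \{xy=0\}.
\end{equation}
It is an invariant Borel set. Put
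\[ \Lambda^+:=\{p\in\Lambda\mid 0<x<y,\ z>0\}. \]

\begin{lem}\label{lem:residual}
Let $p\in\Lambda$.
\begin{itemize}
\item[(a)] $z$ and $z'$ have opposite signs.
\item[(b)] $Q\ge0$ and $|z|\ge c$.
\item[(c)] If $x,y,z>0$, then $(y-x)^2\ge2-k$ and $x\ne y$.
\end{itemize}
Moreover $\Lambda=\Gamma\cdot\Lambda^+$.
\end{lem}

\begin{proof}
By definition $|z|,|z'|\ge2$. If $z,z'$ had the same sign, then $p$ or
$\sigma_1p$ would lie in $\FC$. If $Q<0$, then $|z|>2$, and $p$ or $\sigma_1p$
would lie in $\FK$. Together with \eqref{eq:Q}, this proves (a) and (b). For (c),
write
\[ (y-x)^2\ =\ Q+(z-2)xy\ \ge\ Q\ =\ z^2-k-2\ \ge\ 2-k . \]
If $x=y$, then $Q=0$ and $z=2$, contradicting $k\ne2$.

Finally, by (a), one of $p$ and $\II_3p$ has positive product of coordinates.
By (c), an element of $H$ moves that point into $\Lambda^+$.
\end{proof}

\subsection{Division with remainder}

The element $\tau:=\sigma_1\II_3\II_2$ of $\Gamma$ subtracts a multiple of $x$
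from $y$:
\[ \tau(x,y,z)=\big(x,\ \ y-xz,\ \ z-x(y-xz)\big). \]
For $m\ge1$ define
\[ \gamma_m:=P\tau^m,\qquad \gamma_{-m}:=P\,\II_2\,\tau^{m-1}. \]

\begin{prop}[Division]\label{prop:division}
For each $p=(x,y,z)\in\Lambda^+$ there is an integer $n=n(p)\ne0$, a Borel
function of $p$, such that $\gamma_np$ has the form
\[ \gamma_np=(r,x,w)\in\Lambda^+,\qquad\text{with}\quad y\ge|ncx+r| . \]
\end{prop}

\begin{proof}
On $\Lambda$, both $\II_3$ and $\sigma_1$ reverse the sign of $z$
(Lemma~\ref{lem:residual}(a)), so $\tau$ preserves it. Writing
$\tau^mp=(x,y_m,z_m)$, we thus have $z_m\ge c$, and
\[ y_m=y_{m-1}-xz_{m-1}\le y-mcx \qquad (m\ge1). \]
Take the least $m\ge1$ with $y_m<x$. By Lemma~\ref{lem:residual}(c),
$y_{m-1}>x$. Since
\[ 0\le Q(\tau^{m-1}p)=x^2+y_{m-1}\,y_m, \]
it follows that $y_m>-x$. Also $y_m\neq 0$, because $\tau^mp\in\Lambda$.
Therefore $r:=|y_m|$ satisfies $0<r<x$.
\begin{itemize}
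\item If $y_m>0$, then $\gamma_mp=(r,x,z_m)$ and $y\ge mcx+r$. Take $n=m$.
\item If $y_m<0$, then $\gamma_{-m}p=(r,x,z_{m-1})$ and $y\ge mcx-r>0$.
Take $n=-m$.
\end{itemize}
Each level set of $n(p)$ is cut out of $\Lambda^+$ by polynomial inequalities,
and so is Borel.
\end{proof}

\section{Imaginary characters with $k>2$}

Here $c>2$. By Lemma~\ref{lem:levels}, $S_k$ misses $\FC$ and $\{|z|<2\}$.
In view of \eqref{eq:four}, the set $S_k\setminus\Gamma\cdot\FK$ differs from
$\Lambda$ by a nullset. It remains to show that $\Lambda$ is null.

\subsection{A telescoping series}

The next lemma reflects the fact that the Hecke group generated by
$\zeta\mapsto\zeta+c$ and $\zeta\mapsto-1/\zeta$ has exponent of convergence
less than one (compare Beardon~\cite{Be}). We prove it directly.

\begin{lem}\label{lem:series}
There are $s,\theta\in(0,1)$ such that, whenever $0<x<y$,
\[ \sum_{n\in\Z\setminus\{0\}}\big((ncy+x)^2-y^2\big)^{-s}
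   \ \le\ \theta\,(y^2-x^2)^{-s}. \]
\end{lem}

\begin{proof}
With $t=x/y$, the inequality says that $L(s,t)\le\theta$, where
\[ L(s,t):=(1-t^2)^s\sum_{n\ne0}\big((nc+t)^2-1\big)^{-s}. \]
For $0\le t\le1$ we have $(nc+t)^2-1\ge\big((c-1)^2-1\big)n^2>0$. So the series
converges uniformly on $[\frac34,1]\times[0,1]$, and $L$ is continuous there.
For $0\le t<1$, since $c>2$,
\begin{align*}
\sum_{n\ne0}\frac1{(nc+t)^2-1}
&<\frac12\sum_{n\ne0}\Big(\frac1{2n+t-1}-\frac1{2n+t+1}\Big)\\
&=\frac12\Big(\frac1{1+t}+\frac1{1-t}\Big)=\frac1{1-t^2}.
\end{align*}
Also $L(1,1)=0$. Hence $\max_tL(1,t)<1$. By uniform continuity,
$\theta:=\max_tL(s,t)$ is less than $1$ for some $s\in[\frac34,1)$.
\end{proof}

\subsection{The area of the residual set}

\begin{prop}\label{prop:null}
If $k>2$, then $\Lambda$ has area zero.
\end{prop}

\begin{proof}
Since $\Lambda=\Gamma\cdot\Lambda^+$, it suffices to show that
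$K:=\Lambda^+\cap\{y\le R\}$ is null for each $R>0$. With $s,\theta$ as in
Lemma~\ref{lem:series}, consider the positive functions
\[ f:=(y^2-x^2)^{-s},\qquad f_n:=\big((ncy+x)^2-y^2\big)^{-s}\quad(n\ne0) \]
on $K$. By Lemma~\ref{lem:residual}(a), $K$ projects injectively to the
$xy$-plane, and $\kappa_z\ge4$ on $K$. As $s<1$,
\[ \int_Kf\,dA\ \le\ \frac14\int_0^Ry^{1-2s}\,dy\int_0^1(1-t^2)^{-s}\,dt
   \ <\ \infty . \]

Partition $K$ into the sets $K_n:=\{p\in K\mid n(p)=n\}$.
Proposition~\ref{prop:division} gives $\gamma_nK_n\subset K$, and its inequality
$y\ge|ncx+r|$ says that $f\le f_n\circ\gamma_n$ on $K_n$. Since $\gamma_n$
preserves area,
\[ \int_Kf\,dA\ \le\ \sum_{n\ne0}\int_{\gamma_nK_n}f_n\,dA
   \ \le\ \int_K\sum_{n\ne0}f_n\,dA\ \le\ \theta\int_Kf\,dA . \]
The integral is finite and $\theta<1$, so it vanishes. Thus $K$ is null.
\end{proof}

Nonempty open subsets of $S_k$ have positive area, so this completes the proof
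of the Main Theorem for $k>2$.

\section{Imaginary characters with $k<2$}

Let $E:=S_k\cap\{|z|<2\}$, the set of characters for which $XY$ is elliptic.

\subsection{Reaching an elliptic}

\begin{prop}\label{prop:empty}
If $k<2$, then $\Lambda$ is empty.
\end{prop}

\begin{proof}
Division replaces $(x,y,z)\in\Lambda^+$ by a point of $\Lambda^+$ with second
coordinate $x$, and $x\le y-\sqrt{2-k}$ by Lemma~\ref{lem:residual}(c). The
second coordinate is positive, so it cannot drop by this amount indefinitely.
Hence $\Lambda^+$ is empty, and so is $\Lambda$.
\end{proof}

By Lemma~\ref{lem:levels}, $S_k$ misses $\FK$. In view of \eqref{eq:four},
almost every point of $S_k\setminus\Gamma\cdot\FC$ lies in $\Gamma\cdot E$.

\subsection{Ergodicity}\label{sec:elliptic}

\begin{prop}\label{prop:elliptic}
Every bounded $\Gamma$-invariant Borel function $F$ on $S_k$ is almost
everywhere constant on $E$.
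\end{prop}

\begin{proof}
Discard from $E$ the points with $x=y=0$; there are at most two. Put
\[ J:=\{z\in\R\mid k+2<z^2<4\}. \]
On $E$ write $z=2\cos\alpha$ with $0<\alpha<\pi$, and let
$u:=x-e^{i\alpha}y$. Then $|u|^2=Q=z^2-k-2$, so $(z,u/|u|)$ is a diffeomorphism
from $E$ onto the product of $J$ with the unit circle. The map
\[ P\,\II_2(x,y,z)=(xz-y,\ x,\ z) \]
multiplies $u$ by $e^{-i\alpha}$. For all but countably many $z$ this rotation
is irrational, hence ergodic. By Fubini's theorem, $F=g(z)$ almost everywhere on
$E$, for some measurable function $g$ on $J$.

Given $z_0\in J$, consider the point $p_0=(0,y_0,z_0)\in E$, where
$y_0=\sqrt{z_0^2-k-2}>0$. At $p_0$ we have $z'=-z_0$, and the differentials
\[ dz,\qquad dz'=-y_0\,dx-dz,\qquad
   d\kappa=y_0z_0\,dx-2y_0\,dy+2z_0\,dz \]
are independent. So $(z,z')$ are local coordinates on $S_k$ near $p_0$.
Invariance under $\II_3$ now gives $g(z)=g(z')$ for almost every $(z,z')$ in a
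rectangle about $(z_0,-z_0)$. Therefore $g$ agrees almost everywhere with one
and the same constant near $z_0$ and near $-z_0$. Since $J=-J$ and
$J\cap[0,2)$ is an interval, $g$ is almost everywhere constant.
\end{proof}

\begin{proof}[Conclusion of the proof of the Main Theorem when $k<2$]
Let $F$ be the indicator function of an invariant Borel set. By
Proposition~\ref{prop:elliptic} it is almost everywhere constant on
$\Gamma\cdot E$, which contains almost all of $S_k\setminus\Gamma\cdot\FC$.
\end{proof}

The proof of Lemma~\ref{lem:levels} shows that $\FC$ meets $S_{-14}$ only in
$(2,2,-2)$ and $(-2,-2,-2)$. So for $-14\le k<2$ the whole of $S_k$ is ergodic.

\section{Imaginary characters with $k=2$}\label{sec:two}

\subsection{Linearization}

By \eqref{eq:roots}, $S_2$ consists of two graphs over the $xy$-plane, one with
$z>0$ and one with $z<0$, and $\sigma_1$ exchanges them. If $x=2\sinh a$ and
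$y=2\sinh b$, the two roots are $2\cosh(a-b)$ and $-2\cosh(a+b)$, as one sees
from their sum and product. Hence
\[ \Psi(a,b):=\big(2\sinh a,\ 2\sinh b,\ 2\cosh(a-b)\big) \]
is a diffeomorphism from $\R^2$ onto the upper graph. The addition formulas give
\begin{gather*}
\II_1\Psi(a,b)=\Psi(2b-a,\,b),\qquad \sigma_2\II_3\Psi(a,b)=\Psi(-a,b),\\
P\Psi(a,b)=\Psi(b,a).
\end{gather*}
A $\Gamma$-invariant subset of $S_2$ therefore pulls back to a subset of $\R^2$
invariant under
\[ \Delta:=\left\langle
\begin{bmatrix}1&2\\0&1\end{bmatrix},\
\begin{bmatrix}1&0\\2&1\end{bmatrix}\right\rangle . \]
Together with $-1$, these two matrices generate the level two congruence
subgroup of $\SL(2,\Z)$. So $\Delta$ is a lattice in $G:=\SL(2,\R)$.

\subsection{The linear action}

The Main Theorem for $k=2$ now follows from a classical fact, a special case of
Moore's theorem~\cite{M}. We recall the standard argument; compare
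Zimmer~\cite[Chapter~2]{Z}.

\begin{prop}
A lattice $\Delta\subset G$ acts ergodically on $\R^2$ with respect to Lebesgue
measure.
\end{prop}

\begin{proof}
Let $F$ be the indicator function of an invariant Borel set, and let
$N\subset G$ be the stabilizer of $e_1=(1,0)$. The function $v(g):=F(ge_1)$ lies
in $L^2(\Delta\backslash G)$, on which $G$ acts unitarily by right translation,
and $N$ fixes $v$. The continuous function $\varphi(g):=\|gv-v\|$ is left and
right invariant under the stabilizer of $v$. In particular it descends to
$G/N=\R^2\setminus\{0\}$, where it is constant on $N$-orbits.

Each horizontal line other than the axis is an $N$-orbit. By continuity
$\varphi$ is constant on the punctured axis as well, where it equals
$\varphi(e_1)=0$. Thus the upper triangular group fixes $v$. This group has a
dense orbit in $\R^2\setminus\{0\}$, so $\varphi$ vanishes identically. Hence $G$
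fixes $v$, and $F$ is almost everywhere constant.
\end{proof}

\end{document}
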